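\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}

\title[Global quasineutral limit of the Navier-Stokes-Poisson system]
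{The quasineutral limit of the heat-conducting Navier-Stokes-Poisson system: large critical data, infinite time and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quasineutral limit of the compressible Navier-Stokes-Poisson system with heat conductivity on the torus, for large ill-prepared data. For small Debye length $\la$, the solution exists on any compact interval on which the incompressible flow exists. It exists for all time if that flow is global, as is always the case in two dimensions. After the plasma oscillations are subtracted, it converges uniformly in time in the norm of the data. This holds down to the scaling-critical regularity in three dimensions. In two dimensions it holds at every positive regularity and fails at the critical one. Data with $\sigma\le2$ additional derivatives give the rate $\la^{\sigma/2}$, and this exponent is optimal. The limiting temperature equation contains a heat source produced by the oscillations, which is missing from the earlier convergence theorem of Ju, Li and Li.
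\end{abstract}

\maketitle

\section{Introduction}

We consider a viscous, heat-conducting electron gas on a uniform ion background:
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{e1}\\
&\rho(\partial_tu+u\cdot\nabla u)+R\nabla(\rho\theta)+\la^{-1}\rho E=\cA u,\label{e2}\\
&\rho(\partial_t\theta+u\cdot\nabla\theta)+R\rho\theta\dv u=\kappa\Delta\theta+\Psi(u,u),\label{e3}\\
&-\la\dv E=\rho-1,\qquad E=\nabla\phi .\label{e4}
\end{align}
Here $x\in\T^N=(\mathbb R/2\pi\mathbb Z)^N$, $N=2,3$, and the measure is normalized. The unknowns $\rho,u,\theta$ are the density, velocity and temperature. The parameter $\la>0$ is the Debye length and $\phi/\la$ is the electrostatic potential. With $\mathbb D(u)$ the symmetric gradient,
\[
\cA u=\mu\Delta u+(\mu+\nu)\nabla\dv u,\qquad
\Psi(u,w)=2\mu\,\mathbb D(u):\mathbb D(w)+\nu\dv u\dv w .
\]
The constants $R$, $\kappa$, $\mu$ and $\beta:=2\mu+\nu$ are positive and fixed. The specific heat has been made equal to $1$ by rescaling $\theta$.

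Our aim is to describe the limit $\la\to0$ on the longest possible time interval, at the lowest possible regularity and with the best possible rate.

We begin with the formal picture. Let $\cQ=\nabla\Delta^{-1}\dv$ and $\cP=I-\cQ$. Equations \eqref{e1} and \eqref{e4} give
\begin{equation}\label{eE}
\partial_tE=\la^{-1}\cQ u-\cQ(u\dv E).
\end{equation}
Thus the singular terms are given by $\la^{-1}L$, where $L(u,E,\theta)=(-E,\cQ u,0)$. If $\dv v=0$ and $V_1,V_2$ are gradients, then
\begin{equation}\label{group}
e^{\tau L}(v+V_1,V_2,\theta)=(v+V_1\cos\tau-V_2\sin\tau,\ V_1\sin\tau+V_2\cos\tau,\ \theta).
\end{equation}
Averaging over this group (see Section 2) leads to
\begin{align}
&\partial_tv+\cP(v\cdot\nabla v)=\mu\Delta v,\qquad \dv v=0,\label{Lv}\\
&\partial_tV_i+\tfrac12\cQ(v\cdot\nabla V_i+V_i\cdot\nabla v+v\dv V_i)=\tfrac\beta2\Delta V_i,\qquad i=1,2,\label{LV}\\
&\partial_t\Theta+v\cdot\nabla\Theta=\kappa\Delta\Theta+\Psi(v,v)+\tfrac12\sum_{i=1}^2\Psi(V_i,V_i),\label{LT}
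\end{align}
with $(v,V_1,V_2,\Theta)|_{t=0}=(\cP u_0,\cQ u_0,E_0,\theta_0)$. One expects $\rho\approx1$, $u\approx v+u_\osc$, $E\approx E_\osc$ and $\theta\approx\Theta$, where
\[
u_\osc=V_1\cos\frac t\la-V_2\sin\frac t\la,\qquad E_\osc=V_1\sin\frac t\la+V_2\cos\frac t\la .
\]
The last sum in \eqref{LT} is the heat released by the viscous damping of the oscillations.

For the isentropic system, Wang \cite{W} justified the limit for smooth well-prepared data. Wang and Jiang \cite{WJ} treated weak solutions with vanishing viscosity, and Ju, Li and Wang \cite{JLW} treated weak solutions with fixed viscosity and well-prepared data. Donatelli and Marcati \cite{DM1,DM2} analyzed weak solutions with general data. For the heat-conducting system, Li, Ju and Xu \cite{LJX} proved convergence of weak solutions to a strong incompressible flow. For fixed $\la$, global solutions in critical spaces are known for small data; see Hao and Li \cite{HL}.

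The work closest to ours is that of Ju, Li and Li \cite{JLL}. They take limit data in $H^{m+3}$, $m>N/2+2$, and initial data within $O(\la)$ of them. They state an $O(\la)$ error bound in $H^m$ on a fixed bounded time interval. Equation \eqref{LV} is theirs, but their temperature equation lacks the last sum in \eqref{LT}; see Remark \ref{rJLL}. We know of no earlier result for \eqref{e1}--\eqref{e4} that gives global strong solutions for large ill-prepared data, or convergence on $[0,\infty)$, or convergence at critical regularity. For the barotropic low Mach number limit, global results of this kind are due to Gallagher \cite{Ga} and Danchin \cite{D02} on the torus, and to Fujii \cite{Fu} for critical data in the whole space.

To state our results, fix a Littlewood-Paley decomposition $(\Delta_j)_{j\ge-1}$ in which $\Delta_{-1}f=\bar f$ is the mean value. For $q\in\{1,2\}$ write $B^r=B^r_{2,q}(\T^N)$, so that $B^r=H^r$ when $q=2$. On a time interval $I$ we use the Chemin-Lerner norms
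\[
\|f\|_{p,r}=\big\|\big(2^{jr}\|\Delta_jf\|_{L^p(I;L^2)}\big)_{j}\big\|_{\ell^q}.
\]
Note that $\|f\|_{\infty,r}$ dominates the norm of $L^\infty(I;B^r)$. In a triple $W=(u,E,\theta)$ the field $E$ is always a gradient, and we set
\[
|W|_r=\|u\|_{B^r}+\|E\|_{B^r}+\|\theta\|_{B^{r-1}},\qquad
|W|_{p,r}=\|u\|_{p,r}+\|E\|_{p,r}+\|\theta\|_{p,r-1}.
\]
We call $(s,q)$ \emph{admissible} if
\[
s>\frac N2-1,\qquad\text{or}\qquad (N,s,q)=\Big(3,\frac12,1\Big).
\]
The index $s=N/2-1$ is the scaling-critical one. Admissibility implies $s>0$.

A \emph{solution of class $s$} on $[0,T]$, $T<\infty$, is a triple $(\rho,u,\theta)\in C([0,T];B^{s+1}\times B^s\times B^{s-1})$ with $\inf\rho>0$ and
\begin{equation}\label{class}
\|\rho\|_{\infty,s+1}+\|u\|_{\infty,s}+\|u\|_{1,s+2}+\|\theta\|_{\infty,s-1}+\|\theta\|_{1,s+1}<\infty,
\end{equation}
which satisfies \eqref{e1}, \eqref{e4} and
\begin{equation}\label{cons}
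\begin{aligned}
&\partial_t(\rho u)+\dv(\rho u\otimes u-\mathbb S)+\nabla P=-\la^{-1}\rho E,\\
&\partial_t\cE+\dv\big((\cE+P)u-\mathbb Su\big)-\kappa\Delta\theta=-\la^{-1}\rho u\cdot E .
\end{aligned}
\end{equation}
Here $P=R\rho\theta$, $\cE=\rho(\theta+|u|^2/2)$ and $\mathbb S=2\mu\mathbb D(u)+\nu(\dv u)\mathrm{Id}$. For admissible $(s,q)$, the product laws \eqref{prod} below justify the Leibniz rule and division by $\rho$, so \eqref{cons} is equivalent to \eqref{e2}--\eqref{e3}. When $T=\infty$, the symbol $[0,T]$ means $[0,\infty)$, and the definition is imposed on every bounded subinterval.

The following facts on the incompressible equations are classical; see \cite[Chapter 5]{BCD} and \cite{Te}.

\begin{prop}\label{NS}
Let $(s,q)$ be admissible and let $v_0\in B^s$ be divergence free. Then \eqref{Lv} has a unique maximal solution $v\in C([0,T^*);B^s)$ with $v(0)=v_0$ and $\|v\|_{\infty,s}+\|v\|_{1,s+2}<\infty$ on $[0,T]$ for all $T<T^*$. It is smooth for $t>0$. If $N=2$, then $T^*=\infty$. Whenever $T^*=\infty$, the field $v-\bar v_0$ decays exponentially in every Sobolev norm as $t\to\infty$.
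\end{prop}

Let $m_\la$ be the Fourier multiplier with symbol $\min\{1,\la|k|^2\}$. Our main result is the following.

\begin{thm}\label{main}
Let $(s,q)$ be admissible and let $W_0=(u_0,E_0,\theta_0)$ satisfy $|W_0|_s<\infty$ and $\bar\theta_0>0$. Let $T^*$ be the lifespan of $v$ with $v(0)=\cP u_0$. Take any $T\in(0,T^*)$, or $T=\infty$ if $T^*=\infty$. Then there are $\ep_0,C>0$ with the following property.

Let $\la>0$, $W_{0\la}=(u_{0\la},E_{0\la},\theta_{0\la})$ and $\rho_{0\la}=1-\la\dv E_{0\la}$ satisfy
\begin{equation}\label{eps}
\ep_\la:=\la+\|\rho_{0\la}-1\|_{B^{s+1}}+|W_{0\la}-W_0|_s+|m_\la W_0|_s\le\ep_0 .
\end{equation}
Then \eqref{e1}--\eqref{e4} has a unique solution $(\rho_\la,u_\la,\theta_\la)$ of class $s$ on $[0,T]$ with these data. The differences
\[
\delta u=u_\la-v-u_\osc,\qquad \delta E=E_\la-E_\osc,\qquad \delta\theta=\theta_\la-\Theta
\]
satisfy, on $[0,T]$,
\begin{multline}\label{err}
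\|\rho_\la-1\|_{\infty,s+1}+\|(\delta u,\delta E)\|_{\infty,s}+\|\delta\theta\|_{\infty,s-1}\\
+\|\nabla\delta u\|_{1,s+1}+\|\delta E\|_{2,s+1}+\|\nabla\delta\theta\|_{1,s}\le C\ep_\la .
\end{multline}
\end{thm}

By dominated convergence, $|m_\la W_0|_s\to0$ as $\la\to0$. Hence \emph{the solutions converge whenever the data do, with no loss of derivatives}. Moreover,
\[
|m_\la W_0|_s\le C\la^{\sigma/2}|W_0|_{s+\sigma},\qquad 0<\sigma\le2 .
\]
So $\sigma$ additional derivatives on $W_0$ give the rate $\la^{\sigma/2}$, provided the data converge at that rate. In two dimensions a bound on the data is all that global existence requires.

\begin{cor}\label{cor}
Let $N=2$, $q=2$, $0<s'<s$ and $M\ge1$. There is $\la_0>0$ such that, for $\la\le\la_0$, all data satisfying \eqref{e4} and
\[
\|\rho_0-1\|_{H^{s+1}}+\|(u_0,E_0)\|_{H^s}+\|\theta_0\|_{H^{s-1}}\le M,\qquad \bar\theta_0\ge1/M,
\]
generate a unique global solution of class $s'$.
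\end{cor}

Neither the rates nor the range of $(s,q)$ can be improved.

\begin{thm}\label{sharp}
{\rm(i)} Let $(s,q)$ be admissible and $0<\sigma<2$. Take the $\la$-independent data
\[
\rho_0=\theta_0=1,\qquad E_0=0,\qquad u_0=\mathbf e_1\sum_{j\ge0}2^{-j(s+\sigma)}\cos(2^jx_1),
\]
which belong to $B^{s+\sigma'}$ for all $\sigma'<\sigma$. Then there is $c>0$ such that, for small $\la$,
\[
\sup_{0\le t\le\la}\big(\|\delta u(t)\|_{B^s}+\|\delta E(t)\|_{B^s}\big)\ge c\la^{\sigma/2}.
\]

{\rm(ii)} In Theorem \ref{main}, if $(\cQ u_0,E_0)\ne0$ and $\ep_\la\to0$, then
\[
\liminf_{\la\to0}\ \la^{-1}\sup_{0\le t\le T}\|\rho_\la(t)-1\|_{L^2}>0 .
\]

{\rm(iii)} Let $(N,s,q)=(2,0,1)$ and fix $\la,T,\eta\in(0,\infty)$. There are smooth data $(\rho_0,u_0,\theta_0)=(1,u_{0n},1)$ with $\|u_{0n}\|_{B^0}\le\eta$ for which no corresponding sequence of solutions of class $0$ on $[0,T]$ is bounded in the norm \eqref{class}. In particular, Theorem \ref{main} is false for $(N,s,q)=(2,0,1)$.
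\end{thm}

For every other non-admissible pair, $B^{s+1}\not\subset L^\infty$, and \eqref{eps} does not even exclude a negative initial density. Part (iii) is related to the ill-posedness result of Iwabuchi and Ogawa \cite{IO} for the two-dimensional ideal gas without electric field.

\begin{rem}\label{rJLL}
Under the hypotheses of \cite[Theorem 1.1]{JLL}, with limit data in $H^{m+3}$, Theorem \ref{main} applies with $q=2$, $s=m-1$ and $\ep_\la=O(\la)$. If $W_{0\la}=W_0\in H^{m+3}$, the choice $s=m+1$ bounds all the error norms considered there by $C\la$. These bounds now hold on $[0,\infty)$ when $T^*=\infty$.

The limit temperature, however, has to be $\Theta$. The one in \cite{JLL} (we refer to the arXiv version), say $\theta^\flat$, solves \eqref{LT} without the last sum. With $V=(V_1,V_2)$,
\[
\bar\Theta(t)-\overline{\theta^\flat}(t)=\frac\beta2\int_0^t\|\nabla V\|_{L^2}^2\,dt' ,
\]
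which is positive for $t>0$ unless $\cQ u_0=E_0=0$. So the temperature estimate stated in \cite{JLL} cannot hold for ill-prepared data. The source term of the temperature corrector there has nonzero mean in the fast time, so that corrector is unbounded.
\end{rem}

\begin{rem}
The constants $\ep_0$ and $C$ depend on $W_0,T,s,q$ and on $R,\mu,\nu,\kappa$. We do not treat the combined vanishing viscosity limit.
\end{rem}

The proof of Theorem \ref{main} has three steps. We first truncate the limit profile at frequency $\la^{-1/2}$ and add a corrector, following the filtering method of Schochet \cite{Sc} and Grenier \cite{Gr}. Since $e^{\tau L}$ is periodic, no small divisors occur. We then prove a linear estimate which is uniform in $\la$ and in the length of the time interval. It uses a frequency-localized energy of the type introduced by Danchin \cite{D00}. Finally, as in \cite{Fu}, we cut $[0,T]$ into finitely many intervals on which the profile is small in time-integrated norms. For uniqueness we take the total energy as an unknown, an idea used by Chikami and Danchin \cite{CD}.

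We shall use the following standard inequalities; see \cite[Chapters 2 and 3]{BCD} and, for the torus, \cite{D02}. Their proofs are blockwise, so they hold in the Chemin-Lerner norms by H\"older's inequality in time.

\begin{prop}
Let $(s,q)$ be admissible and $1/p=1/p_1+1/p_2$. The following hold with constants independent of the interval $I=[t_0,t_1]$.

{\rm(1)} $\|f\|_{L^p(I;L^\infty)}\le C\|f\|_{p,s+1}$, and for $r\in\{s-1,s,s+1\}$,
\begin{equation}\label{prod}
\|fg\|_{p,r}\le C\|f\|_{p_1,s+1}\|g\|_{p_2,r},\qquad \|fg\|_{p,s-1}\le C\|f\|_{p_1,s}\|g\|_{p_2,s}.
\end{equation}

{\rm(2)} For a vector field $b$,
\begin{equation}\label{comm}
\big\|\big(2^{js}\|[\Delta_j,b\cdot\nabla]f\|_{L^1(I;L^2)}\big)_j\big\|_{\ell^q}\le C\|\nabla b\|_{1,s+1}\|f\|_{\infty,s}.
\end{equation}

{\rm(3)} If $\bar f=0$ and $\partial_tf-d\Delta f=g$ with $d>0$, then
\begin{equation}\label{heat}
\|f\|_{\infty,r}+\|f\|_{1,r+2}+\|\partial_tf\|_{1,r}\le C\big(\|f(t_0)\|_{B^r}+\|g\|_{1,r}\big).
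\end{equation}
The condition $\bar f=0$ may be dropped when $|I|\le1$.
\end{prop}

Put $J(a)=a/(1+a)$. By \eqref{prod} and power series expansion, there is $c_0>0$ such that $\|a\|_{\infty,s+1}\le c_0$ implies $|a|\le1/2$ and
\begin{equation}\label{comp}
\|J(a)\|_{p,s+1}+\|\ln(1+a)\|_{p,s+1}\le C\|a\|_{p,s+1}.
\end{equation}
We also use H\"older interpolation in $(p,r)$, for instance $\|f\|_{2,r+1}^2\le\|f\|_{\infty,r}\|f\|_{1,r+2}$. Finally, if $p<\infty$ and $\|f\|_{p,r}<\infty$ on $[0,T]$, $T\le\infty$, then $[0,T]$ splits into finitely many intervals on which $\|f\|_{p,r}$ is as small as we wish. Indeed, since $q<\infty$, only finitely many $j$ matter.

\emph{Notations}. We write $f^\circ=f-\bar f$ and $f_j=\Delta_jf$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and the inner product of $L^2$. The projector onto the frequencies $|k|\le n$ is $\Pi_n$, and $K=\la^{-1/2}$, where $\la\le1$. In Sections 2 and 3, $C$ may depend on $W_0$ and $T$. It never depends on $\la$, on $n$, on $W_{0\la}$, or on the subinterval of $[0,T]$ under consideration.

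\smallskip
Section 2 constructs the approximate solution. Section 3 solves a truncated remainder system with uniform bounds. The main results are proved in Section 4.

\section{Construction of approximate solutions}

We may assume $\bar u_0=0$. Indeed, \eqref{e1}--\eqref{e4} is Galilean invariant, and so are \eqref{eps} and \eqref{err}. The same is true of \eqref{Lv}--\eqref{LT}, because $\cQ(\bar u_0\dv V_i)=\bar u_0\cdot\nabla V_i$. Set
\[
\theta_*=\bar\theta_0+\tfrac12\big(\|u_0\|^2+\|E_0\|^2\big),\qquad c_*=R\theta_*>0 .
\]
The unknown is now $W=(u,E,\vt)$ with $\vt=\theta-\theta_*$, and $a=\rho-1=-\la\dv E$. We divide \eqref{e2} and \eqref{e3} by $\rho$, and use \eqref{eE} and $\nabla a=-\la\Delta E$. The system becomes
\begin{equation}\label{sys}
\partial_tW-\mathbb L_\la W=\cB(W,W)+\cR(W),\qquad \mathbb L_\la=\la^{-1}L+\cM+\la\cK,
\end{equation}
where
\begin{align*}
\cM W&=(\cA u-R\nabla\vt,\ 0,\ \kappa\Delta\vt-c_*\dv u),\qquad \cK W=(c_*\Delta E,0,0),\\
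\cB(W_1,W_2)&=\big(-u_1\cdot\nabla u_2,\ -\cQ(u_1\dv E_2),\\
&\qquad\quad-u_1\cdot\nabla\vt_2-R\vt_1\dv u_2+\Psi(u_1,u_2)\big),\\
\cR(W)&=\big(-J(a)\cA u+c_*J(a)\nabla a-R\vt\nabla\ln(1+a),\ 0,\\
&\qquad\quad-J(a)(\kappa\Delta\vt+\Psi(u,u))\big).
\end{align*}

\begin{lem}\label{bil}
For $1/p=1/p_1+1/p_2$ we have $|\cM W|_{p,s}+|\cK W|_{p,s}\le C|W|_{p,s+2}$ and
\begin{align}
|\cB(W_1,W_2)|_{p,s}&\le C|W_1|_{p_1,s+1}|W_2^\circ|_{p_2,s+1},\label{B1}\\
|m_\la\cB(W_1,W_2)|_{p,s}&\le C|m_\la W_1|_{p_1,s+1}|W_2|_{p_2,s+1}
+C|W_1|_{p_1,s+1}|m_\la W_2|_{p_2,s+1}.\label{B2}
\end{align}
\end{lem}

\begin{proof}
The first bound is clear. Estimate \eqref{B1} follows from \eqref{prod}, since $W_2$ is differentiated in every term of $\cB$.

For \eqref{B2}, split $W_i=W_i^\ell+W_i^h$ with $W_i^\ell=\Pi_KW_i$. Each norm of $W_i^h$ is at most the same norm of $m_\la W_i$, so the terms with a high-frequency factor are covered by \eqref{B1}. For the remaining term, we bound the symbol of $m_\la$ by $\la|k|^2$ and use
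\[
\Delta\cB(W_1^\ell,W_2^\ell)=\cB(\Delta W_1^\ell,W_2^\ell)+2\sum_i\cB(\partial_iW_1^\ell,\partial_iW_2^\ell)+\cB(W_1^\ell,\Delta W_2^\ell).
\]
In each of our norms, $\la|\Delta W^\ell|\le|m_\la W|$ and $\la|\partial_iW^\ell|^2\le C|W|\,|m_\la W|$. Now \eqref{B1} and Young's inequality give \eqref{B2}.
\end{proof}

By \eqref{group}, the group $e^{\tau L}$ is uniformly bounded in all our norms and commutes with $m_\la$ and $\Pi_n$. We can expand
\begin{equation}\label{four}
e^{-\tau L}\cM e^{\tau L}=\sum_{|l|\le3}e^{il\tau}\cM_l,\qquad
e^{-\tau L}\cB(e^{\tau L}\cdot,e^{\tau L}\cdot)=\sum_{|l|\le3}e^{il\tau}\cB_l(\cdot,\cdot).
\end{equation}
Being averages in $\tau$, the operators $\cM_l$ and $\cB_l$ satisfy the bounds of Lemma \ref{bil}.

We claim that, for $Z=(v+V_1,V_2,\Theta-\theta_*)$, the system \eqref{Lv}--\eqref{LT} is exactly
\begin{equation}\label{avg}
\partial_tZ=\cM_0Z+\cB_0(Z,Z).
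\end{equation}
Write $e^{\tau L}Z=(v+w,E,\vt)$. In the solenoidal component, the terms linear in $w$ have zero average, and $\cP(w\cdot\nabla w)=0$. This gives \eqref{Lv}. The two gradient components are multiplied by $\cos\tau$ or $\sin\tau$ before averaging. Hence only the terms of degree one in $(w,E)$ survive, each with a factor $1/2$, and this gives \eqref{LV}. In the temperature component the terms linear in $w$ have zero average, while the average of $\Psi(w,w)$ is $\frac12\sum_i\Psi(V_i,V_i)$. This gives \eqref{LT}. In particular, $\cM_0$ acts on $v$, $V_i$, $\Theta$ as $\mu\Delta$, $\frac\beta2\Delta$, $\kappa\Delta$.

Put $|Z|_{\mathcal H}=|Z|_{\infty,s}+|Z|_{1,s+2}+|\partial_tZ|_{1,s}$, the norms being taken on $[0,T]$.

\begin{prop}\label{limit}
The system \eqref{Lv}--\eqref{LT} has a unique solution on $[0,T]$ with $|Z|_{\mathcal H}<\infty$, and
\begin{equation}\label{mZ}
|m_\la Z|_{\mathcal H}\le C|m_\la W_0|_s .
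\end{equation}
\end{prop}

\begin{proof}
Since $\bar v=0$, Proposition \ref{NS} gives $\|v\|_{\infty,s}+\|v\|_{1,s+2}<\infty$ on $[0,T]$, also when $T=\infty$. Split $[0,T]$ into finitely many intervals on which $\|v\|_{2,s+1}$ is small. On each of them, \eqref{prod} and \eqref{heat} allow us to solve by contraction first the linear equation \eqref{LV} and then the linear equation for $\Theta^\circ$. The source term of the latter has finite $\|\cdot\|_{1,s-1}$ norm by \eqref{prod}.

It remains to control $\bar\Theta$. As $V_i$ is a gradient and $\dv v=0$,
\[
(v\cdot\nabla V_i,V_i)=0,\qquad (v\dv V_i,V_i)=-(V_i\cdot\nabla v,V_i).
\]
Therefore
\[
\frac d{dt}\bar\Theta=\mu\|\nabla v\|^2+\frac\beta2\|\nabla V\|^2=-\frac12\frac d{dt}\big(\|v\|^2+\|V\|^2\big).
\]
By the choice of $\theta_*$, we get $\bar\Theta-\theta_*=-\frac12(\|v\|^2+\|V\|^2)$. This function is bounded and integrable on $[0,T]$, and its derivative is integrable. So $|Z|_{\mathcal H}<\infty$.

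To prove \eqref{mZ}, apply $m_\la$ to \eqref{avg}; note that $m_\la Z$ has zero mean. On an interval starting at $t_0$, \eqref{heat} and \eqref{B2} bound the $\mathcal H$ norm of $m_\la Z$ by
\[
C|m_\la Z(t_0)|_s+C|Z|_{2,s+1}|m_\la Z|_{2,s+1}.
\]
The last term is absorbed on each interval of a finite partition that does not depend on $\la$. Iterating over the partition gives \eqref{mZ}.
\end{proof}

Let $\omega=\la+|m_\la W_0|_s$. Then $\omega\le\ep_\la$, and $\omega$ is bounded for $\la\le1$.

\begin{prop}\label{approx}
There is $W^a=(u^a,E^a,\vt^a)$, with spectrum in $\{|k|\le2K\}$, such that on $[0,T]$
\begin{align}
|W^a-e^{tL/\la}Z|_{\infty,s}+|W^a-e^{tL/\la}Z|_{1,s+2}&\le C\omega,\label{A1}\\
\la|W^a|_{\infty,s+2}+\la|W^a|_{1,s+4}&\le C\omega.\label{A2}
\end{align}
The residual $\cD=\partial_tW^a-\mathbb L_\la W^a-\cB(W^a,W^a)$ has spectrum in $\{|k|\le4K\}$, and
\begin{equation}\label{A3}
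|\cD|_{1,s}+\la|\cD|_{1,s+2}\le C\omega .
\end{equation}
\end{prop}

\begin{proof}
Let $Z_\la=\Pi_KZ$ and $F_l=\cM_lZ_\la+\cB_l(Z_\la,Z_\la)$. Define $W^a=W'+W''$, where
\[
W'=e^{tL/\la}Z_\la,\qquad W''=\la e^{tL/\la}\sum_{l\ne0}\frac{e^{ilt/\la}}{il}F_l .
\]
If $f$ has spectrum in $\{|k|\le4K\}$, then
\begin{equation}\label{bern}
\la|f|_{p,r+2}\le C\big(|m_\la f|_{p,r}+\la|f|_{p,r}\big)\le C|f|_{p,r}.
\end{equation}
Hence \eqref{mZ} gives
\begin{equation}\label{Zl}
|Z-Z_\la|_{\mathcal H}+\la\big(|Z_\la|_{\infty,s+2}+|Z_\la|_{1,s+4}+|\partial_tZ_\la|_{1,s+2}\big)\le C\omega .
\end{equation}
By interpolation, $|Z_\la|_{\infty,s+1}+|\partial_tZ_\la|_{1,s+1}\le C(\omega/\la)^{1/2}$. Lemma \ref{bil} then yields
\begin{align*}
\la|F_l|_{\infty,s}&\le C\la\big(|Z_\la|_{\infty,s+2}+|Z_\la|_{\infty,s+1}^2\big)\le C\omega,\\
\la|\partial_tF_l|_{1,s}&\le C\la\big(|\partial_tZ_\la|_{1,s+2}+|Z_\la|_{\infty,s+1}|\partial_tZ_\la|_{1,s+1}\big)\le C\omega,\\
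\la|F_l|_{1,s+2}&\le C\big(|m_\la F_l|_{1,s}+\la|F_l|_{1,s}\big)\le C\omega .
\end{align*}
The last line uses \eqref{B2} with $p_1=p_2=2$. It follows that $|W''|_{\infty,s}+|W''|_{1,s+2}\le C\omega$. Together with \eqref{Zl} and \eqref{bern}, this proves \eqref{A1} and \eqref{A2}.

By \eqref{four}, $\cM W'+\cB(W',W')=e^{tL/\la}\sum_le^{ilt/\la}F_l$. Therefore
\begin{align*}
\cD={}&e^{tL/\la}\Big(\partial_tZ_\la-F_0+\la\sum_{l\ne0}\frac{e^{ilt/\la}}{il}\partial_tF_l\Big)\\
&-\cM W''-\la\cK W^a-\cB(W'',W^a)-\cB(W',W'').
\end{align*}
By \eqref{avg},
\[
\partial_tZ_\la-F_0=-(I-\Pi_K)\cB_0(Z,Z)+\cB_0(Z-Z_\la,Z)+\cB_0(Z_\la,Z-Z_\la).
\]
The first term on the right is $O(\omega)$ in $|\cdot|_{1,s}$ by \eqref{B2} and \eqref{mZ}. The other two are $O(\omega)$ by \eqref{B1} and \eqref{Zl}. The remaining terms of $\cD$ are $O(\omega)$ by Lemma \ref{bil} and the bounds just obtained. So $|\cD|_{1,s}\le C\omega$, and \eqref{bern} gives \eqref{A3}.
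\end{proof}

\section{Existence of solutions to the remainder system}

For $n\ge4K$ we consider the Galerkin approximation of \eqref{sys},
\begin{equation}\label{gal}
\partial_tW-\mathbb L_\la W=\Pi_n\big(\cB(W,W)+\cR(W)\big),\qquad W(0)=\Pi_n\big(W_{0\la}-(0,0,\theta_*)\big).
\end{equation}
This is an ordinary differential equation in the range of $\Pi_n$, with smooth right-hand side as long as $\inf(1+a)>0$. Since $\Pi_n$ fixes $W^a$, $\cB(W^a,W^a)$ and $\cD$, the remainder $Y=W-W^a$ solves
\begin{equation}\label{remsys}
\partial_tY-\mathbb L_\la Y=\Pi_n\big(\cB(W,Y)+\cB(Y,W^a)+\cR(W)-\cD\big).
\end{equation}
For $Y=(y,e,\zeta)$ put $\alpha=-\la\dv e$ and $\langle Y\rangle=|Y|_s+\|\alpha\|_{B^{s+1}}$. On an interval $I$ define
\begin{align*}
X_I(Y)={}&|Y|_{\infty,s}+\|\alpha\|_{\infty,s+1}+\|\alpha\|_{1,s+1}+|Y^\circ|_{1,s+1}+|Y^\circ|_{2,s+1}\\
&+\|\nabla y\|_{1,s+1}+\|\nabla\zeta\|_{1,s}.
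\end{align*}
The means of $y$ and $\zeta$ are only required to be bounded in time, since they need not decay.

\begin{thm}\label{remthm}
There are $\ep_0,C>0$ such that, if $\ep_\la\le\ep_0$ and $n\ge4K$, the solution of \eqref{gal} exists on $[0,T]$ and satisfies $X_{[0,T]}(W-W^a)\le C\ep_\la$.
\end{thm}

The main ingredient is the following linear estimate.

\begin{lem}\label{lin}
Let $I=[t_0,t_1]$, and let $Y=\Pi_nY$ be an absolutely continuous solution of
\[
\partial_tY-\mathbb L_\la Y=\Pi_n\big(f,\ g-\cQ(b\dv e),\ h\big),\qquad g=\cQ g .
\]
Put $\mathcal N(b)=\|\bar b\|_{L^\infty(I)}+\|b^\circ\|_{2,s+1}+\|b^\circ\|_{1,s+2}$. If $\la$ is below a threshold independent of $I$ and $n$, then $X_I(Y)\le C\cF$, where
\[
\cF=\langle Y(t_0)\rangle+|(f,g,h)|_{1,s}+\la\|g\|_{1,s+2}+\mathcal N(b)X_I(Y).
\]
\end{lem}

\begin{proof}
Write $X=X_I(Y)$, which is finite, and $g_1=g-\cQ(b\dv e)$. By \eqref{prod},
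\[
\|b\dv e\|_{1,s}\le C\|\bar b\|_{L^\infty(I)}\|e\|_{1,s+1}+C\|b^\circ\|_{2,s+1}\|e\|_{2,s+1}.
\]
Hence $\|g_1\|_{1,s}\le C\cF$. Note also that
\begin{equation}\label{alpha}
\partial_t\alpha+\dv y=-\la\Pi_n\dv g_1 .
\end{equation}

\emph{Step 1: the means, the solenoidal part and the temperature.}
We have $\frac d{dt}(\bar y,\bar\zeta)=(\bar f,\bar h)$, and $\cP y^\circ$ solves a heat equation with source $\Pi_n\cP f^\circ$. So the contributions of these three functions to $X$ are at most $C\cF$.

The term $c_*\dv y$ in the equation for $\zeta$ is not small. We remove its low frequencies by setting $\xi=\zeta^\circ-c_*\Pi_K\alpha$. By \eqref{alpha},
\[
\partial_t\xi-\kappa\Delta\xi=-c_*(I-\Pi_K)\dv y+c_*\kappa\Delta\Pi_K\alpha+\Pi_n\big(h^\circ+c_*\la\Pi_K\dv g_1\big).
\]
Moreover,
\begin{align*}
\|(I-\Pi_K)\dv y\|_{1,s-1}&\le C\la\|\nabla y\|_{1,s+1},\\
\|\Pi_K\alpha\|_{\infty,s-1}+\|\Pi_K\alpha\|_{1,s+1}&\le C\la\|e\|_{\infty,s}+C\la^{1/2}\|e\|_{1,s+1}.
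\end{align*}
Thus \eqref{heat} gives
\begin{equation}\label{zeta}
\|\zeta\|_{\infty,s-1}+\|\zeta^\circ\|_{1,s+1}\le C(\cF+\la^{1/2}X).
\end{equation}

\emph{Step 2: an energy for the gradient part.}
Let $w=\cQ y$, $z=w+\beta\nabla\alpha$ and $f_1=\Pi_n\cQ f-R\nabla\zeta$. Using \eqref{alpha} and $\la\nabla\dv g_1=\la\Delta g+\nabla\dv(b\alpha)$, we find
\begin{align}
&\partial_tw-\beta\Delta w+\la^{-1}e+c_*\nabla\alpha=f_1,\label{w}\\
&\partial_te-\la^{-1}w=\Pi_ng_1,\notag\\
&\partial_tz+\la^{-1}e+c_*\nabla\alpha=f_1-\beta\Pi_n\big(\la\Delta g+\nabla\dv(b\alpha)\big).\notag
\end{align}
For $j\ge0$ define
\[
\cL_j^2=\|w_j\|^2+\|z_j\|^2+2\|e_j\|^2+2c_*\|\alpha_j\|^2 .
\]
Since $\nabla\alpha=-\la\Delta e$, we have, uniformly in $j$ and $\la$,
\[
\cL_j\simeq\|w_j\|+\|e_j\|+\|\nabla\alpha_j\|\simeq\|w_j\|+(1+\la4^j)\|e_j\| .
\]
When we differentiate $\cL_j^2$, the terms $\la^{-1}(e_j,w_j)$ cancel, and so do the terms $(\nabla\alpha_j,w_j)$. Also $\la^{-1}(e_j,\nabla\alpha_j)=\|\nabla e_j\|^2$, and $\Pi_n$ disappears because $Y=\Pi_nY$. We obtain
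\begin{align}
&\frac12\frac d{dt}\cL_j^2+\beta\big(\|\nabla w_j\|^2+\|\nabla e_j\|^2+c_*\|\nabla\alpha_j\|^2\big)\notag\\
&\quad=(\Delta_jf_1,w_j+z_j)+2(\Delta_jg_1,e_j+c_*\la\nabla\alpha_j)
-\beta\big(\la\Delta g_j+\Delta_j\nabla\dv(b\alpha),z_j\big).\label{en}
\end{align}
The dissipation on the left is at least $C^{-1}r_j\cL_j^2$, where
\[
r_j=1+\frac{4^j}{(1+\la4^j)^2}.
\]

For the last term of \eqref{en}, write $\Delta_j\nabla\dv(b\alpha)=(b\cdot\nabla)\nabla\alpha_j+T_j$, with
\[
T_j=[\Delta_j,b\cdot\nabla]\nabla\alpha+\Delta_j\Big(\sum_i\partial_i\alpha\,\nabla b_i+\nabla(\alpha\dv b)\Big).
\]
By \eqref{comm} and \eqref{prod}, the $\ell^q$ norm of $2^{js}\|T_j\|_{L^1(I;L^2)}$ is at most $C\|\nabla b\|_{1,s+1}\|\alpha\|_{\infty,s+1}$. Since $\beta\nabla\alpha_j=z_j-w_j$,
\[
-\beta\big((b\cdot\nabla)\nabla\alpha_j,z_j\big)=\tfrac12(z_j\dv b,z_j)+(b\cdot\nabla w_j,z_j).
\]
So the right-hand side of \eqref{en} is at most $CH_j\cL_j$, where
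\[
H_j=\|\Delta_jf_1\|+\|\Delta_jg_1\|+\la\|\Delta g_j\|+\|T_j\|+\|\dv b\|_{L^\infty}\cL_j+\|b\|_{L^\infty}\|\nabla w_j\| .
\]
The time integral of the last two terms is at most
\[
\|\dv b\|_{L^1L^\infty}\sup_I\cL_j+\|\bar b\|_{L^\infty(I)}\|\nabla w_j\|_{L^1L^2}+\|b^\circ\|_{L^2L^\infty}\|\nabla w_j\|_{L^2L^2}.
\]
We divide \eqref{en} by $\cL_j$ (regularized as $(\cL_j^2+\delta)^{1/2}$, $\delta\to0$), integrate in time and use \eqref{zeta} for $f_1$. This gives
\begin{equation}\label{Lj}
\Big\|\Big(2^{js}\Big(\sup_I\cL_j+r_j\int_I\cL_j\,dt\Big)\Big)_{j\ge0}\Big\|_{\ell^q}\le C(\cF+\la^{1/2}X).
\end{equation}

\emph{Step 3: conclusion.}
The left-hand side of \eqref{Lj} controls $\|(w,e)\|_{\infty,s}$ and $\|\alpha\|_{\infty,s+1}$. The inequalities
\[
r_j\ge1,\qquad r_j(1+\la4^j)\ge2^{j+1},\qquad r_j(1+\la4^j)^2\ge4^j
\]
show that it also controls $\|\alpha\|_{1,s+1}$, $\|e\|_{1,s+1}$ and $\|e\|_{2,s+1}$, respectively.

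It remains to bound $\|w\|_{1,s+2}$. If $\la4^j\le1$, then $4^j\|w_j\|\le Cr_j\cL_j$. If $\la4^j>1$, then $\la^{-1}\|e_j\|+\|\nabla\alpha_j\|\le Cr_j\cL_j$. In that case we regard \eqref{w} as a heat equation and get
\[
4^j\int_I\|w_j\|\,dt\le C\Big(\|w_j(t_0)\|+r_j\int_I\cL_j\,dt+\int_I\|\Delta_jf_1\|\,dt\Big).
\]
The other terms of $X$ follow by interpolation and embedding. Thus $X\le C(\cF+\la^{1/2}X)$, and the last term is absorbed for small $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{remthm}]
By \eqref{eps}, \eqref{A1} and \eqref{A2}, $\langle Y(0)\rangle\le C\ep_\la$. Let $I=[t_0,t_1]\subset[0,T]$ be a compact interval on which $W$ exists, and put
\[
x=X_I(Y),\qquad \gamma=|W^a|_{2,s+1}+|W^a|_{1,s+2}\quad\text{(norms on $I$)}.
\]
Since $a=\alpha-\la\dv E^a$, \eqref{A2} gives
\begin{equation}\label{abound}
\|a\|_{\infty,s+1}+\|a\|_{1,s+1}\le C\omega+x .
\end{equation}
Assume for now that $\gamma\le1$ and $\omega+x\le c_1$, where $c_1\le1$ is so small that \eqref{comp} applies.

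We apply Lemma \ref{lin} to \eqref{remsys} with $b=u$. The second component of $\cB(W,Y)$ is exactly $-\cQ(u\dv e)$. So $g=-\cQ(y\dv E^a)-\cD_E$, where $\cD_E$ is the second component of $\cD$. The velocity component of $e^{tL/\la}Z$ has zero mean, so $|\overline{u^a}|\le C\omega$ by \eqref{A1}. Hence
\[
\mathcal N(u)\le C(\gamma+\omega+x).
\]

Write $Y=Y^\circ+\bar Y$ in the first argument of $\cB$. We use \eqref{B1} with $(p_1,p_2)=(2,2)$ when the first argument is $W^a$ or $Y^\circ$, and with $(\infty,1)$ when it is $\bar Y$. This gives
\[
|\cB(W,Y)|_{1,s}+|\cB(Y,W^a)|_{1,s}\le C(\gamma+x)x .
\]
By the Leibniz rule, \eqref{prod} and \eqref{A2},
\begin{align*}
\la\|y\dv E^a\|_{1,s+2}\le C\la\big(&\|\nabla y\|_{1,s+1}\|E^a\|_{\infty,s+2}+\|y^\circ\|_{2,s+1}\|E^a\|_{2,s+3}\\
&+\|\bar y\|_{L^\infty(I)}\|E^a\|_{1,s+3}\big)\le C\omega x .
\end{align*}
For $\cR(W)$, \eqref{prod} and \eqref{comp} give
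\begin{align*}
\|J(a)\cA u\|_{1,s}&\le C\|a\|_{\infty,s+1}(\gamma+x),\\
\|J(a)\nabla a\|_{1,s}&\le C\|a\|_{\infty,s+1}\|a\|_{1,s+1},\\
\|\vt\nabla\ln(1+a)\|_{1,s}&\le C\|\vt^a+\zeta^\circ\|_{1,s+1}\|a\|_{\infty,s+1}+C\|\bar\zeta\|_{L^\infty(I)}\|a\|_{1,s+1},\\
\|J(a)(\kappa\Delta\vt+\Psi(u,u))\|_{1,s-1}&\le C\|a\|_{\infty,s+1}\big(\gamma+x+(\gamma+x)^2\big).
\end{align*}
By \eqref{abound}, $|\cR(W)|_{1,s}\le C(\omega+x)(\gamma+\omega+x)$. Together with \eqref{A3}, these bounds yield
\begin{equation}\label{boot}
x\le C_1\big(\langle Y(t_0)\rangle+\omega+(\gamma+\omega+x)x\big),
\end{equation}
where $C_1\ge1$ is independent of $I$, $\la$ and $n$.

By Proposition \ref{limit} and \eqref{A1}, there is a partition $0=T_0<\dots<T_M=T$, independent of $\la$, such that $\gamma\le(8C_1)^{-1}+C\omega$ on each of its intervals. Let $x_0=\min\{c_1/2,(8C_1)^{-1}\}$, and put $x(t)=X_{[T_i,t]}(Y)$ for finite $t\in[T_i,T_{i+1}]$. If $\ep_0$ is small, \eqref{boot} shows that
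\[
x(t)\le x_0\quad\Longrightarrow\quad x(t)\le2C_1\big(\langle Y(T_i)\rangle+\omega\big).
\]
The function $x(t)$ is continuous, $x(T_i)=\langle Y(T_i)\rangle$, and $\langle Y(t)\rangle\le x(t)$. Decrease $\ep_0$ so that $(2C_1+1)^M(\langle Y(0)\rangle+\omega)<x_0$. A continuity argument and induction on $i$ then give
\[
x(t)+\omega\le(2C_1+1)^{i+1}\big(\langle Y(0)\rangle+\omega\big)
\]
as long as the solution exists. In particular $W$ stays bounded and $|a|\le1/2$, so the solution of \eqref{gal} extends to $[0,T]$. Summing over $i$ completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Fix $\la$ and let $W_n$ be the solutions given by Theorem \ref{remthm}. By \eqref{gal} and the estimates of Section 3, each Fourier coefficient of $W_n$ is bounded in $W^{1,1}(0,T')$ for every finite $T'\le T$. By Helly's theorem and a diagonal argument, along a subsequence all coefficients converge for every $t$. Call the limit $W$. Fatou's lemma gives $X_{[0,T]}(W-W^a)\le C\ep_\la$.

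Since $s>0$, the uniform bounds make the high frequencies uniformly small in the following spaces. Hence, on $(0,T')$,
\begin{gather*}
u_n\to u\ \text{ in }L^1H^2\cap L^2H^1,\qquad \vt_n\to\vt\ \text{ in }L^1H^1\cap L^2L^2,\\
E_n\to E\ \text{ in }L^2H^1,\qquad a_n(t)\to a(t)\ \text{ in }H^1\text{ for every }t .
\end{gather*}
Moreover, $a_n$ is bounded in $L^\infty H^1$ and $|a_n|\le1/2$. Write $J(a)\Delta\vt=\dv(J(a)\nabla\vt)-\nabla J(a)\cdot\nabla\vt$. Then every Fourier coefficient of $\cB(W_n,W_n)+\cR(W_n)$ converges in $L^1(0,T')$ to the corresponding one for $W$. So $W$ solves \eqref{sys} with the prescribed data, and its Fourier coefficients are continuous in time.

As $q<\infty$, the finiteness of $|W|_{\infty,s}+\|a\|_{\infty,s+1}$ now implies continuity in time in the corresponding norms. Thus $(1+a,u,\theta_*+\vt)$ is a solution of class $s$. Finally,
\[
(\delta u,\delta E,\delta\theta)=(W-W^a)+(W^a-e^{tL/\la}Z),
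\]
so \eqref{err} follows from \eqref{A1} and \eqref{A2}.

\emph{Uniqueness.} Let the index $1$ refer to the solution just constructed and the index $2$ to another one with the same data. Write $[f]=f_1-f_2$. If $q=2$, we lower $s$ slightly and replace $q$ by $1$. By continuity, it suffices to prove that the solutions agree on a short interval $[0,t]$; the same argument then applies from any later time. On such an interval $a_1$ and $a_2$ are both small in $B^{s+1}$.

By \eqref{prod}, the norms $\|\cdot\|_{2,s}$ and $\|\cdot\|_{1,s+1}$ of $\cE_i$, $P_i$ and $|u_i|^2$ are finite. They are therefore $o(1)$ as $t\to0$, and so are $\|u_i\|_{2,s+1}$ and $\|u_i\|_{1,s+2}$. Put
\begin{gather*}
D_1=\|[\rho]\|_{\infty,s},\qquad D_2=\|[u]\|_{\infty,s-1}+\|[u]\|_{1,s+1},\\
D_3=\|[\cE]\|_{\infty,s-2}+\|[\cE]\|_{1,s},\qquad D=D_1+D_2+D_3<\infty .
\end{gather*}
In the rest of this proof $C$ may depend on $\la$ and on both solutions. Since $[J(a)]=[\rho]/(\rho_1\rho_2)$ and $P=R(\cE-\rho|u|^2/2)$, \eqref{prod} gives
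\begin{align*}
\|[J(a)]\|_{\infty,s}+\|[E]\|_{\infty,s+1}&\le CD_1,\\
\|[|u|^2]\|_{1,s}+\|[|u|^2]\|_{2,s-1}&\le o(1)D,\\
\|[P]\|_{1,s}+\|[P]\|_{2,s-1}&\le CD_3+o(1)D .
\end{align*}
The difference of the densities solves
\[
\partial_t[\rho]+u_1\cdot\nabla[\rho]=-[\rho]\dv u_1-\dv(\rho_2[u]).
\]
By \eqref{comm} and \eqref{prod}, $D_1\le CD_2+o(1)D$. The other two equations can be written as
\begin{align*}
\partial_tu-\cA u&=-J(a)\cA u-u\cdot\nabla u-(1-J(a))\nabla P-\la^{-1}E,\\
\partial_t\cE-\kappa\Delta\cE&=-\kappa\Delta\big(J(a)\cE+\tfrac12|u|^2\big)-\dv\big((\cE+P)u-\mathbb Su\big)-\la^{-1}\rho u\cdot E .
\end{align*}
We take differences and apply \eqref{heat} with $r=s-1$ and $r=s-2$, respectively. The products $J(a)\cE$ and $|u|^2$ are estimated in $\|\cdot\|_{1,s}$, and all other products in $\|\cdot\|_{1,s-1}$. Each of them is covered by \eqref{prod}; for example,
\[
\|[\mathbb Su]\|_{1,s-1}\le C\|[u]\|_{2,s}\big(\|u_1\|_{2,s+1}+\|u_2\|_{2,s+1}\big).
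\]
Apart from $J(a_1)\cA[u]$, $J(a_1)[\cE]$ and $(1-J(a_1))\nabla[P]$, every term is $o(1)D$. Thus
\[
D_2\le C_*\|a_1\|_{\infty,s+1}D_2+CD_3+o(1)D,\qquad D_3\le C_*\|a_1\|_{\infty,s+1}D_3+o(1)D,
\]
where $C_*$ depends only on $s$ and the coefficients. By \eqref{err}, $C_*\|a_1\|_{\infty,s+1}\le1/2$ if $\ep_0$ is small. Then $D_3$, $D_2$ and $D_1$ are successively seen to be $o(1)D$. So $D=0$ for small $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the conclusion fails for a sequence $\la_n\to0$ and data $W_{0n}$ satisfying the bounds. By compactness, we may assume $|W_{0n}-W_0|_{s'}\to0$ for some $W_0$ with $\bar\theta_0\ge1/M$. By \eqref{e4}, $\|\rho_{0n}-1\|_{H^{s-1}}\le CM\la_n$, so $\|\rho_{0n}-1\|_{H^{s'+1}}\to0$ by interpolation. Thus $\ep_{\la_n}\to0$ at the index $s'$. Since $T^*=\infty$, this contradicts Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
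(i) Here $u_0$ is a gradient, so $v=0$, $V_2=0$ and $V_1=e^{\beta t\Delta/2}u_0$. Also
\[
\ep_\la\le\la+C\sum_{j\ge0}\min\{1,\la4^j\}2^{-j\sigma}\le C\la^{\sigma/2}.
\]
We have $\partial_tE_\osc=\la^{-1}u_\osc+\frac\beta2\Delta E_\osc$. Subtracting this from \eqref{eE} and integrating over $[0,\la]$, we get
\begin{equation}\label{low}
\frac\beta2\int_0^\la\Delta E_\osc\,dt=-\delta E(\la)+\frac1\la\int_0^\la\cQ\,\delta u\,dt-\int_0^\la\cQ(u_\la\dv E_\la)\,dt .
\end{equation}
Choose $j$ with $1/4<\la4^j\le1$. The mode $\cos(2^jx_1)$ of the left-hand side has amplitude
\[
\frac\beta2\,4^j\,2^{-j(s+\sigma)}\int_0^\la e^{-\beta4^jt/2}\sin\frac t\la\,dt\ge c\,2^{-j(s+\sigma)}.
\]
So the left-hand side of \eqref{low} has $B^s$ norm at least $c\la^{\sigma/2}$.

Now choose $\sigma_1$ with $\sigma/2<\sigma_1<\min\{\sigma,1\}$. On $[0,\la]$,
\[
\|V_1\|_{2,s+1}\le C\sum_{j\ge0}\min\{1,\la^{1/2}2^j\}2^{-j\sigma}\le C\la^{\sigma_1/2}.
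\]
By \eqref{err}, the same bound holds for $\|(u_\la,E_\la)\|_{2,s+1}$ on $[0,\la]$. By \eqref{prod}, the last term of \eqref{low} is then $O(\la^{\sigma_1})=o(\la^{\sigma/2})$ in $B^s$. This proves (i).

(ii) By \eqref{e4}, $\|\rho_\la-1\|\ge\la\|E_\la\|$. By \eqref{err} and the continuity of $V_1$, we have $E_\la(0)\to E_0$ and $E_\la(\pi\la/2)\to\cQ u_0$ in $L^2$.

(iii) The idea is that concentrated kinetic energy turns into a point source of heat. Let $\psi\ne0$ be smooth, real, even and supported in the annulus $\{1<|k|<2\}$ of $\mathbb R^2$. Set
\[
u_{0n}=\frac{\mathbf e_1}n\sum_{k\in\mathbb Z^2}\psi(k/n)e^{ik\cdot x}.
\]
If $\psi$ is small, then $\|u_{0n}\|_{B^0}\le\eta$ for all $n$. Each Fourier coefficient of $u_{0n}$ vanishes for large $n$. By convergence of Riemann sums, each Fourier coefficient of $|u_{0n}|^2/2$ tends to $c=\frac12\int\psi^2>0$.

Suppose that there are corresponding solutions which are bounded in the norm \eqref{class} with $s=0$. Then $\rho_n$ is bounded in $L^\infty(H^1\cap L^\infty)$, $u_n$ in $L^\infty L^2\cap L^2(H^1\cap L^\infty)$, and $\theta_n$ in $L^2L^2$. So $\theta_n$ and all fluxes and sources in \eqref{e1} and \eqref{cons} are bounded in $L^2L^1$. Hence each Fourier coefficient of $\rho_n$, $\rho_nu_n$ and $\cE_n$ is H\"older continuous in time, uniformly in $n$.

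Along a subsequence, these coefficients converge uniformly on $[0,T]$ to those of some $\rho$, $\mathsf m$ and $\cE$. The limits satisfy
\[
\rho(0)=1,\qquad \mathsf m(0)=0,\qquad \widehat\cE(0,k)=c\quad(k\ne0).
\]
It follows that $\rho_n\to\rho$ in $C([0,T];L^2)$ and $\rho_nu_n\to\mathsf m$ in $C([0,T];H^{-1})$. We may also assume that $u_n\rightharpoonup u$ in $L^2H^1$ and $\theta_n\rightharpoonup\theta$ in $L^2L^2$. Then $\mathsf m=\rho u$ and $\cE=\rho\theta+\rho|u|^2/2$ for almost every $t$. By lower semicontinuity,
\[
\|\rho\|_{\infty,1}+\|u\|_{\infty,0}<\infty,\qquad \theta\in L^\infty H^{-1}.
\]

Let $t\to0$ outside a null set. The first bound makes the high frequencies of $\rho$ small in $B^1$, and those of $u$ small in $B^0$, uniformly in $t$. Hence $\rho(t)\to1$ in $B^1\subset H^1\cap L^\infty$. Since $\mathsf m(t)\rightharpoonup0$, we get $u(t)\rightharpoonup0$, and therefore $u(t)\to0$ in $L^2$. Also $(\rho-1)\theta\to0$ in the sense of distributions, by the duality between $H^1$ and $H^{-1}$. Consequently $\widehat\theta(t,k)\to\widehat\cE(0,k)=c$ for every $k\ne0$. Fatou's lemma now gives
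\[
c^2\sum_{k\in\mathbb Z^2\setminus\{0\}}|k|^{-2}\le C\|\theta\|_{L^\infty H^{-1}}^2<\infty,
\]
which is false.

If Theorem \ref{main} held for $(N,s,q)=(2,0,1)$, we could apply it with $W_0=(0,0,1)$ and $\la+\eta\le\ep_0$. It would provide exactly such a bounded sequence of solutions. This proves the last assertion.
\end{proof}

\end{document}
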